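\documentclass[]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ate}{\widehat{ATE}}
\newcommand{\ated}{\widehat{ATE}_{Debias}}
\newcommand{\bias}{\widehat{Bias}}
\newcommand{\Pn}{\mathcal{P}_n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Exact Bias Correction for Nonlinear and Black-Box Adjustment\\ of Randomized Controlled Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Middleton and Aronow \cite{CMA} showed that the bias of least squares adjustment in a completely randomized experiment can be removed exactly at no first-order cost. We determine when the same can be done for other estimators. Under a stability condition and a finite-order condition, an exact bias correction with variance $o(n^{-1})$ exists if and only if the bias tends to zero uniformly. The rate at which it does so is irrelevant. The estimator may be nonlinear in the outcomes, need not be asymptotically linear, and may use any number of covariates. One explicit procedure works in all cases. It treats the estimator as a black box, reruns it on masked and partly re-randomized copies of the data, and is exactly unbiased for every estimator and every finite population. Among uniformly consistent estimators in this class, accepting bias therefore buys no first-order reduction in variance.
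\end{abstract}

\section{Introduction}

Random assignment makes the difference in means unbiased for the average treatment effect, whatever the outcomes are. Covariate adjustment usually gives up this guarantee. Freedman \cite{Freedman} pressed the point for linear regression, and the bias was the part of his critique that remained after the work of Lin \cite{Lin}. Chang, Middleton and Aronow \cite{CMA} answered it with an exactly unbiased estimator of the bias, small enough that subtracting it leaves the limiting distribution unchanged.

Their argument uses three features of least squares with a fixed number of covariates:
\begin{enumerate}
\item the estimator has a closed form;
\item it is asymptotically linear in the treatment indicators;
\item its bias is already of smaller order than its standard deviation.
\end{enumerate}
Many adjustments lack these features. Generalized linear models and their calibrated versions \cite{GuoBasse,CohenFogarty} have no closed form. With many covariates, the bias can exceed the standard deviation \cite{LeiDing}, and quadratic terms can enter the limiting distribution \cite{LuYangWang}. Outside randomized experiments, removing bias can force the variance to diverge \cite{DossSethuraman}. It is thus natural to ask whether the result of \cite{CMA} is special to least squares or is a general consequence of randomization.

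Earlier work takes one of two routes. The first expands the bias of a linear adjustment and subtracts an estimate of it \cite{LeiDing,LuYangWang,ZhaoHOIF,Song}. Lu, Shi, Liu and Ding \cite{LSLD} observe that it is unclear how to do this for nonlinear prediction functions. The second route replaces the estimator by one built from held-out predictions. This idea goes back to Mickey \cite{Mickey} and has been developed for experiments in \cite{AronowMiddleton,WuGagnon,Spiess,Abadie,LSLD,ZhaoJASA}. The most general efficiency result on this route that we know of for complete randomization is that of \cite{LSLD}. It requires an estimator built from predictions that converge to a fixed function, so that the estimator is asymptotically linear. Neither route says which estimators can be corrected at no cost.

This paper gives such a characterization. We consider estimators whose fluctuations are stable when a small fraction of the outcomes is set to zero, and in which the outcomes interact to a bounded order, up to a negligible remainder. Theorem~\ref{thm:main} shows that such an estimator has an exact bias correction with variance $o(n^{-1})$ if and only if its bias tends to zero uniformly. A bias of order $1/\log n$ can be removed in this sense just as one of order $1/n$ can. The correction needs no formula for the estimator, no fitted values and no influence function. It only reruns the estimator, and the number of reruns may grow arbitrarily slowly with $n$.

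The proof identifies a quantity that governs the cost of the correction, which we call the \emph{roughness} of the bias. We show that roughness bounds the cost of every correction from below, that consistency and stability force it to be small, and that it bounds the cost of our correction from above. Several tools are borrowed. Perturbing the data and extrapolating in the size of the perturbation is the idea of simulation-extrapolation \cite{CookStefanski} and of the generalized jackknife \cite{SGO}, and Chebyshev polynomials are a classical choice for extrapolation. Klaassen \cite{Klaassen} used reruns of an asymptotically linear estimator to recover its influence function under independent sampling. Park and Wager \cite{ParkWager} use partial re-randomization for variance estimation. Our calculations rest on the Hoeffding decomposition \cite{EfronStein}.

The result has limits. Unbiasedness is exact, but the statement about precision is asymptotic. The extrapolation weights can be very large, and we make no claim about mean squared error in small samples. For least squares with few covariates, the closed form of \cite{CMA} remains preferable. We also have not verified the finite-order condition for nonlinear fits whose dimension is proportional to $n$.

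Section 2 states the model and the assumptions. Section 3 studies the roughness of the bias. Section 4 gives the correction and the main theorem, and Section 5 gives examples. Proofs are in the appendix.

\section{Setting, Assumptions and Notations}

We use the finite-population model of \cite{Freedman,Lin,CMA}. Subject $i=1,\dots,n$ has fixed potential outcomes $a_i$ and $b_i$. A uniformly random set of $n_A$ subjects is assigned to arm $A$, and the other $n_B=n-n_A$ are assigned to arm $B$. The indicator of arm $A$ is $T_i$, and we observe $Y_i=T_ia_i+(1-T_i)b_i$. The target is $ATE=\bar a-\bar b$, and the difference in means is $\bar a_A-\bar b_B$. Covariates are fixed and known. They may be of any type and dimension, and we suppress them in the notation.

We call the $2n$ pairs $(i,A)$ and $(i,B)$ \emph{cells}. A \emph{population} is a vector $y$ indexed by cells, with $y_{(i,A)}=a_i$ and $y_{(i,B)}=b_i$. The assignment $T$ \emph{reveals} $(i,A)$ if $T_i=1$ and $(i,B)$ if $T_i=0$. An estimator $\ate$ is any real function of $T$ and the revealed outcomes. Its \emph{adjustment} and its bias are
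\[
G(T,y)=\ate-(\bar a_A-\bar b_B),\qquad \beta(y)=\E[\ate]-ATE=\E[G(T,y)].
\]
An \emph{exact bias correction} is a statistic whose mean is $\beta(y)$ for every $y$. It may use auxiliary random numbers.

A \emph{mask} is a set $M$ of cells, and $y^M$ is the population obtained by setting those cells to zero. An \emph{$\varepsilon$-mask} contains each cell independently with probability $\varepsilon$, independently of $T$. For an $\varepsilon$-mask $M$ define
\begin{align*}
V(y,\varepsilon)&=\E\big[\Var\big(G(T,y^M)\mid M\big)\big],\\
\Phi(y,\varepsilon)&=\Var\big(\beta(y^M)\big),\\
R_k(y,\varepsilon)&=\min_Q\E\big[\big(G(T,y^M)-Q(T,M)\big)^2\big].
\end{align*}
The minimum is over polynomials $Q$ of degree at most $k$ in the indicators $\one\{c\in M\}$. Their coefficients may be arbitrary functions of $T$, $y$ and $\varepsilon$. The quantity $\Phi$ is the roughness of the bias. It measures how much the bias depends on which cells are masked.

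We consider a sequence of estimators and a sequence of classes $\Pn$ of populations.

\begin{assumption}[Group sizes]\label{as:size}
There is a constant $p>0$ such that $\min(n_A,n_B)\ge pn$.
\end{assumption}

\begin{assumption}[Masking]\label{as:mask}
If $y\in\Pn$, then $y^M\in\Pn$ for every mask $M$. Also $G(T,0)=0$.
\end{assumption}

\begin{assumption}[Stability]\label{as:stable}
We have $\lim_{s\to0}\limsup_{n\to\infty}\omega_n(s)=0$, where
\[
\omega_n(s)=\sup\Big\{\sqrt n\,\sd\big(G(T,y^M)-G(T,y)\big):\ y\in\Pn,\ |M|\le sn\Big\}
\]
and the supremum is over nonrandom masks.
\end{assumption}

\begin{assumption}[Finite order]\label{as:order}
For each $\varepsilon\in(0,1)$ there is a $k$ such that $\sup_{y\in\Pn}nR_k(y,\varepsilon)\to0$.
\end{assumption}

Classes defined by moment bounds, or by outcomes in $\{0,1\}$ or $[0,1]$, are closed under masking. Assumption~\ref{as:stable} concerns standard deviations only and imposes no rate on the bias. Assumption~\ref{as:order} holds for every estimator that is linear in the outcomes, however it depends on $T$. It also holds for every estimator with a uniform mean-square expansion of bounded degree in $T$, however it depends on the outcomes. Section 5 states these facts precisely.

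Finally, write $\beta_n^*=\sup_{y\in\Pn}|\beta(y)|$. Assumptions \ref{as:mask} and \ref{as:stable} give $\Var G=O(n^{-1})$ uniformly (Lemma~\ref{lem:bounded}). If the outcomes have bounded second moments, $\beta_n^*\to0$ is therefore the same as uniform consistency in mean square.

\section{Bias Characterization}

We begin with two obstacles that every correction faces.

\begin{theorem}\label{thm:lower}
Let Assumptions \ref{as:size} and \ref{as:mask} hold. Suppose that a statistic has mean $\beta(y)$ and variance at most $v$ for every $y\in\Pn$. Then, for all $y\in\Pn$ and $\varepsilon\in(0,1)$,
\[
v\ge p\,\Phi(y,\varepsilon)\qquad\text{and}\qquad nv\ge\frac{p}{2\pi^2}\,\beta(y)^2 .
\]
\end{theorem}

A correction with variance $o(n^{-1})$ thus requires a bias of order $o(1)$ and a roughness of order $o(n^{-1})$. The second requirement looks much stronger than the first, since the obvious bound on the roughness is $(\beta_n^*)^2$. For stable estimators it follows from the first.

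\begin{theorem}\label{thm:flat}
Let Assumptions \ref{as:size}--\ref{as:order} hold and let $\beta_n^*\to0$. Then $\sup_{y\in\Pn}n\Phi(y,\varepsilon)\to0$ for every $\varepsilon\in(0,1)$.
\end{theorem}

The reason is that stability keeps the gradient of the bias nearly fixed while a small positive fraction of the cells is masked. If that gradient were not small, masking cells in its direction would produce a bias of constant order.

\section{Bias Corrections for General Estimators}

The correction has three tuning parameters: a masking rate $\varepsilon\in(0,p/2]$, a degree $m\ge1$ and a number of repetitions $N\ge1$. Put $\gamma=1-\sqrt{1-\varepsilon}$.

We represent assignments by \emph{keys}. For $U\in[0,1]^n$, let $T(U)$ assign the $n_A$ subjects with the smallest keys to arm $A$. Given $L=(L_A,L_B)$, the \emph{buffer} consists of the $L_A$ subjects of arm $A$ with the largest keys and the $L_B$ subjects of arm $B$ with the smallest keys. Let $\mathcal B(U,L)$ be the set of cells of these subjects that $T(U)$ reveals.

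A \emph{replicate} at level $u\in[0,\gamma^2]$ is generated as follows.
\begin{enumerate}
\item Draw $n$ independent uniform numbers. Give the $n_A$ smallest to the subjects actually in arm $A$, and the rest to those in arm $B$, in uniformly random order within each arm. Call these keys $U$.
\item Independently draw a $\gamma$-mask $M$, $L_A\sim\mathrm{Bin}(n_A,\gamma)$ and $L_B\sim\mathrm{Bin}(n_B,\gamma)$. Call a subject \emph{free} if both of its cells are in $M$.
\item If there are at most $\min(L_A,L_B)$ free subjects, replace the key of each free subject by a fresh uniform number, independently with probability $u/\gamma^2$. Otherwise change nothing. Call the resulting keys $U'$.
\item Put $T'=T(U')$ and $M'=M\cup\mathcal B(U',L)$, and return $G^*_u=G(T',y^{M'})$.
\end{enumerate}
The buffer ensures that a subject who changes arms has its outcome set to zero. No unobserved outcome is ever needed.

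Appendix \ref{sec:constants} gives explicit levels $u_1,\dots,u_{m+1}\in(0,\gamma^2]$ and weights $w_1,\dots,w_{m+1}$ that sum to one. They depend only on $\varepsilon$ and $m$. Using replicates that are independent given the data, define
\begin{equation}\label{eq:def}
\bias=G(T,y)-\frac1N\sum_{l=1}^N\Big(G^*_{0,l}-\sum_{j=1}^{m+1}w_jG^*_{u_j,l}\Big),
\qquad \ated=\ate-\bias .
\end{equation}

\begin{theorem}\label{thm:unbiased}
For every estimator, every population and every choice of $(\varepsilon,m,N)$, the statistic $\bias$ can be computed from the observed data, and $\E[\bias]=\beta(y)$. Hence $\ated$ is exactly unbiased for the $ATE$.
\end{theorem}

The weights serve to make the correction small. Redrawing a fraction $u$ of the keys multiplies a component of the assignment noise that involves $d$ subjects by $(1-u)^d$. At $u=1$ only the mean would be left. The data allow only small values of $u$, and the weights extrapolate from these. Masking distorts the extrapolation, and the next theorem bounds the distortion. Write $\bar G_\varepsilon(T,y)=\E[G(T,y^M)\mid T]$ for an $\varepsilon$-mask $M$.

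\begin{theorem}\label{thm:bound}
Fix $p$, $\varepsilon\in(0,p/2]$, $k\ge0$ and $\delta>0$. There are $m$, $N$, $n_0$ and $\Lambda$, depending only on these four numbers, with the following property. If $n\ge n_0$ and Assumption~\ref{as:size} holds, then for every estimator and every population $y$,
\[
\sd(\bias)\le \sd\big(G(T,y)-\bar G_\varepsilon(T,y)\big)+\delta\sqrt{V(y,\varepsilon)}
+\Lambda\Big(\sqrt{\Phi(y,\varepsilon)}+\sqrt{R_k(y,\varepsilon)}\Big).
\]
\end{theorem}

Neither the size of the bias nor the number of covariates appears in this bound. Together with Section 3 it gives our main result.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:size}--\ref{as:order}, the following statements are equivalent.
\begin{enumerate}
\item[(i)] $\beta_n^*\to0$.
\item[(ii)] Some exact bias correction has variance $o(n^{-1})$, uniformly over $\Pn$.
\item[(iii)] There are tuning parameters $(\varepsilon_n,m_n,N_n)$, not depending on $y$, for which the correction \eqref{eq:def} has variance $o(n^{-1})$, uniformly over $\Pn$.
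\end{enumerate}
In (iii), the number $N_n(m_n+2)$ of replicates can be taken to grow as slowly as desired.
\end{theorem}

Since $\ated-(\ate-\beta(y))=\beta(y)-\bias$, the following is immediate.

\begin{corollary}\label{cor:main}
Let Assumptions \ref{as:size}--\ref{as:order} hold, let $\beta_n^*\to0$, and use the tuning in (iii). Then $\ated$ is exactly unbiased for every population, inside or outside $\Pn$, and
\[
\sup_{y\in\Pn}n\,\E\Big[\big(\ated-(\ate-\beta(y))\big)^2\Big]\to0 .
\]
In particular, on $\Pn$ the root mean squared error of $\ated$ is $\sd(\ate)+o(n^{-1/2})$.
\end{corollary}

\begin{remark}
The variables $\sqrt n(\ated-ATE)$ and $\sqrt n(\ate-\E[\ate])$ have the same limiting distributions. If the latter has a nondegenerate normal limit, a consistent or conservative standard error for $\ate$ gives a valid interval centered at $\ated$. This holds even when the bias invalidates the interval centered at $\ate$. A nonrandomized version is obtained by replacing $\bias$ with $\E[\bias\mid T]$, which keeps the mean and does not increase the variance.
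\end{remark}

\begin{remark}
It matters that the cost is measured in mean square. Equivalence in probability is trivial to obtain: with probability $1/n$ subtract $nG$ from $\ate$, and otherwise do nothing. The result is exactly unbiased and usually equals $\ate$, but its variance need not tend to zero.
\end{remark}

\begin{remark}
Stability cannot be dropped, as a smooth version of Hodges' estimator shows. Let outcomes lie in $[0,1]$, let $d=\bar a_A-\bar b_B$, and take $G=-n^{-1/4}\tanh(n^{1/4}d)$. Then $\beta_n^*\le n^{-1/4}$. Under an $\varepsilon$-mask, $d$ has fourth central moment $O(n^{-2})$. A first-order Taylor expansion about $\E[d]$ therefore gives $R_1=O(n^{-3/2})$, so Assumption~\ref{as:order} holds. When all outcomes equal one, the same expansion gives $G=-d+o(n^{-1/2})$ in mean square, and so $n\Phi\to2\varepsilon(1-\varepsilon)$. By Theorem~\ref{thm:lower}, no exact correction has variance $o(n^{-1})$ uniformly. We do not settle whether Assumption~\ref{as:order} can be dropped.
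\end{remark}

\section{Examples}

The assumptions can be checked from the way an estimator depends on the outcomes, or from the way it depends on the assignment. Either is enough.

\begin{theorem}\label{thm:examples}
Let Assumptions \ref{as:size} and \ref{as:mask} hold.
\begin{enumerate}
\item[(i)] If, for each $T$, the adjustment is a polynomial in $y$ of degree bounded in $n$, then Assumption~\ref{as:order} holds. Assumption~\ref{as:stable} also holds if the adjustment is linear in $y$ and, for a constant $\Lambda$, we have $\Var G(T,y)\le\Lambda n^{-2}\sum_cy_c^2$ for all $y$ and $\sum_cy_c^4\le\Lambda n$ on $\Pn$.
\item[(ii)] Suppose there are polynomials $h_y(T)$ in $T$, of degree at most a fixed $\ell$, such that
\begin{equation}\label{eq:expansion}
\sup_{y\in\Pn}\E\Big[\big(\sqrt n\,(G(T,y)-\beta(y))-h_y(T)\big)^2\Big]\to0 .
\end{equation}
Then Assumption~\ref{as:order} holds. Assumption~\ref{as:stable} also holds if
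\begin{equation}\label{eq:equi}
\lim_{s\to0}\ \limsup_{n\to\infty}\ \sup_{y\in\Pn,\ |M|\le sn}\sd(h_{y^M}-h_y)=0 .
\end{equation}
\end{enumerate}
\end{theorem}

Least squares, ridge regression, matching and balancing weights are all linear in the outcomes when they are tuned without the outcomes. They satisfy Assumption~\ref{as:order} in every dimension. Part (ii) with $\ell=1$ shows that every uniformly consistent estimator with a linear expansion \eqref{eq:expansion} satisfying \eqref{eq:equi} can be made exactly unbiased at no first-order cost. Larger $\ell$ allows nonnegligible quadratic and higher-order terms.

\subsection{Expansions in Probability}

Expansions are often stated as $\sqrt nG=h_y(T)+o_p(1)$. Suppose this holds uniformly over $\Pn$, where $h_y$ has mean zero, bounded variance and degree at most $\ell$. Truncate $\sqrt nG$ at $\pm t$. For fixed $t$, the result differs from the truncation of $h_y$ by $o(1)$ in mean square. The truncation of $h_y$ differs from $h_y$ by $O(t^{-2})$ in mean square, by the moment inequality \eqref{eq:hyper} in the appendix. If $t\to\infty$ slowly enough, the truncated adjustment therefore satisfies \eqref{eq:expansion} and has bias $o(n^{-1/2})$. When \eqref{eq:equi} holds, Corollary~\ref{cor:main} applies to it.

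This covers the setting of \cite{CMA}. For the interacted regression with a fixed number of centered covariates $\mathbf z_i$, one has $h_y=-\sqrt n(\bar{\mathbf z}_A'Q_A-\bar{\mathbf z}_B'Q_B)$, where $Q_A$ and $Q_B$ are the population least squares coefficients. This is linear in $y$, and \eqref{eq:equi} follows from bounded fourth moments as in part (i).

\subsection{Logistic Adjustment with Many Covariates}

Let the covariate matrix include an intercept and have rank $K$. Let $P$ be the projection onto its column space, and let $h_{\max}=\max_iP_{ii}$. Fix $\lambda>0$. For $W\in\mathbb R^n$, let $\eta(W)$ minimize
\[
\sum_{i=1}^n\Big\{\log(1+e^{\eta_i})-W_i\eta_i+\frac\lambda2\eta_i^2\Big\}
\]
over the column space, and put $f_i(W)=1/(1+e^{-\eta_i(W)})$. Let $f^A$ be the fit with $W_i=nT_iY_i/n_A$, and let $f^B$ be the fit with $W_i=n(1-T_i)Y_i/n_B$. Consider the estimator
\[
\ate=\frac1n\sum_{i=1}^n(f_i^A-f_i^B)+\frac1{n_A}\sum_{i:T_i=1}(Y_i-f_i^A)-\frac1{n_B}\sum_{i:T_i=0}(Y_i-f_i^B),
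\]
which fits and evaluates the model on the same subjects.

\begin{corollary}\label{cor:logit}
Let $\Pn$ consist of all populations with outcomes in $[0,1]$. If Assumption~\ref{as:size} holds and $Kh_{\max}=o(\sqrt n)$, then Corollary~\ref{cor:main} applies to this estimator.
\end{corollary}

The logistic model may be arbitrarily wrong. When $h_{\max}=O(K/n)$, the condition is $K=o(n^{3/4})$. This extends well past $K\asymp\sqrt n$, where the bias of regression adjustment can cease to be negligible \cite{LeiDing,ZhaoJASA}.

\appendix
\section{Proofs}

We write $\|X\|=(\E[X^2])^{1/2}$ for a random variable, and $|x|_1$, $|x|_2$, $|x|_\infty$ for the norms of a vector.

\subsection{Constants}\label{sec:constants}

Let $\mathrm{Ch}_m$ be the Chebyshev polynomial of the first kind of degree $m$. Put $\sigma=\gamma^2/(m+1)$, and define the levels and weights by
\[
u_j=1-(1-\sigma)^j,\qquad
q(x)=\sum_{j=1}^{m+1}w_jx^j=\theta\,x\,\mathrm{Ch}_m\Big(\frac{x}{1-\sigma}\Big),\qquad
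\theta=\frac1{\mathrm{Ch}_m(1/(1-\sigma))}.
\]
Then $0<u_j\le j\sigma\le\gamma^2$ and $\sum_jw_j=q(1)=1$. Since $\mathrm{Ch}_m(x)\ge\frac12(x+\sqrt{x^2-1})^m$ for $x\ge1$,
\[
\theta\le2\Big(1+\gamma\sqrt{2/(m+1)}\Big)^{-m}.
\]
For fixed $\gamma$, this tends to zero faster than any power of $1/m$.

For $x\in[0,1-\sigma]$ we have $|q(x)|\le\theta x$. Expanding $u_j^r=(1-(1-u_j))^r$ gives, for integers $d\ge1$ and $r\ge0$,
\begin{equation}\label{eq:weights}
\Big|\sum_jw_ju_j^r(1-u_j)^d\Big|
=\Big|\sum_{l=0}^r\binom rl(-1)^lq\big((1-\sigma)^{d+l}\big)\Big|\le2^r\theta(1-\sigma)^d .
\end{equation}

\subsection{Auxiliary Lemmas}

Let $M$ be independent of $T$ and contain each cell $c$ independently with probability $\mu_c$. For a set $C$ of cells with rates in $(0,1)$, put
\[
\chi_C(M)=\prod_{c\in C}\frac{\one\{c\in M\}-\mu_c}{\sqrt{\mu_c(1-\mu_c)}} .
\]
These functions form an orthonormal basis. Every function $D(T,M)$ thus has an expansion $\sum_CD_C(T)\chi_C(M)$. For a function of $M$ alone, the coefficient of $\chi_{\{c\}}$ is $\sqrt{\mu_c(1-\mu_c)}$ times the derivative of its mean with respect to $\mu_c$.

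Call $D$ \emph{observable} if it depends on $M$ only through the cells that $T$ reveals. In that case $D_C(T)=0$ unless $T$ reveals every cell of $C$, so each term of the expansion is also observable. The function $G(T,y^M)$ is observable. For an $\varepsilon$-mask we write $G_C$ for its coefficients and $\beta_C=\E[G_C]$, so that
\begin{equation}\label{eq:parseval}
\Phi=\sum_{C\ne\emptyset}\beta_C^2,\qquad R_k=\sum_{|C|>k}\|G_C\|^2 .
\end{equation}

\begin{lemma}\label{lem:key}
Under Assumption~\ref{as:size}, every observable $D$ satisfies
\[
\Var\big(\E[D\mid M]\big)\le\Var(D)\le\frac1p\,\E\big[\Var(D\mid M)\big].
\]
\end{lemma}

\begin{proof}
For $C\ne\emptyset$, the coefficient $D_C$ vanishes outside an event of probability at most $1-p$. By Cauchy--Schwarz, $(\E[D_C])^2\le(1-p)\|D_C\|^2$, and hence $\|D_C\|^2\le\Var(D_C)/p$. Now use $\Var(D)=\Var(D_\emptyset)+\sum_{C\ne\emptyset}\|D_C\|^2$ and $\E[\Var(D\mid M)]=\sum_C\Var(D_C)$.
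\end{proof}

\begin{lemma}\label{lem:bounded}
Under Assumptions \ref{as:mask} and \ref{as:stable}, there is a constant $\Omega$ such that $\omega_n(2)\le\Omega$ for all large $n$. For these $n$ and all $y\in\Pn$, both $n\Var G(T,y)$ and $nV(y,\varepsilon)$ are at most $\Omega^2$.
\end{lemma}

\begin{proof}
Choose $s>0$ such that $\omega_n(s)\le1$ for large $n$. Every mask is a union of at most $\lceil2n/\lfloor sn\rfloor\rceil$ masks of size at most $sn$. Apply these in turn. The intermediate populations lie in $\Pn$, so the triangle inequality bounds $\omega_n(2)$. The other claims follow by masking all cells and using $G(T,0)=0$.
\end{proof}

For the next lemma, let $U$ consist of independent uniform keys, and let $L$ be independent of $U$ and distributed as in Section 4. Together they divide the subjects into four groups, according to arm and membership in the buffer. Let $C$ be a set of cells with at most one cell per subject, and let $I(C)$ be the set of these subjects. Let $\mathcal E_C$ be the event that $T(U)$ reveals all of $C$ and that no subject of $I(C)$ is in the buffer.

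\begin{lemma}\label{lem:own}
Let Assumption~\ref{as:size} hold and let $1\le|C|\le k$. Suppose that $X$ depends only on the four groups and vanishes outside $\mathcal E_C$. Then, for large $n$,
\[
\big\|\E[X\mid U_{I(C)}]\big\|\le(2/p)^{k/2}\big(|\E[X]|+2\alpha_n\|X\|\big),
\]
where $\alpha_n\to0$. Both $\alpha_n$ and the threshold on $n$ depend only on $p$, $\gamma$ and $k$.
\end{lemma}

\begin{proof}
Write $I=I(C)$. Condition on $U_I$, on $L$, and on the unordered set of the other keys. This determines whether $\mathcal E_C$ occurs, and the other subjects receive their keys in uniformly random order. On $\mathcal E_C$, the groups of the subjects in $I$ and the sizes of all four groups are determined by $C$ and $L$. The conditional mean of $X$ is therefore $\one_{\mathcal E_C}\,x(L)$ for some function $x$.

Let $\mathcal E^\circ$ be the event that $U_i\le(1-\gamma)n_A/n$ for each $(i,A)\in C$ and $U_i\ge1-(1-\gamma)n_B/n$ for each $(i,B)\in C$. It depends only on $U_I$, and its probability $\pi_C$ is at least $(p/2)^k$. Let $\mathcal G$ be the event $|L_A-\gamma n_A|+|L_B-\gamma n_B|\le n^{2/3}$. Chebyshev's inequality gives $\Pb(\mathcal G^c)=O(n^{-1/3})$.

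The event $\mathcal E_C$ says that $U_i$ has rank at most $n_A-L_A$ for each $(i,A)\in C$, and rank greater than $n_A+L_B$ for each $(i,B)\in C$. The rank of $U_i$ divided by $n$ differs from $U_i$ by $O(n^{-1})$ in mean square. Hence, on $\mathcal G$, the symmetric difference of $\mathcal E_C$ and $\mathcal E^\circ$ has probability at most $e_n=O(kn^{-1/3})$ given $L$. For large $n$ it follows that $\Pb(\mathcal E_C\mid L)\ge\pi_C/2$ on $\mathcal G$. Jensen's inequality then gives $\E[x(L)^2\one_{\mathcal G}]\le2\|X\|^2/\pi_C$.

Put $\bar x=\E[x(L)\one_{\mathcal G}]$. Then
\[
\E[X\mid U_I]-\bar x\,\one_{\mathcal E^\circ}
=\E[X\one_{\mathcal G^c}\mid U_I]+\E\big[(\one_{\mathcal E_C}-\one_{\mathcal E^\circ})\,x(L)\one_{\mathcal G}\mid U_I\big].
\]
Since $L$ is independent of $U$, the first term on the right has norm at most $\Pb(\mathcal G^c)^{1/2}\|X\|$. The second has norm at most $(2e_n/\pi_C)^{1/2}\|X\|$. The right side thus has norm at most $\alpha_n\|X\|$, with $\alpha_n\to0$. Taking expectations gives $\pi_C|\bar x|\le|\E[X]|+\alpha_n\|X\|$. The claim follows because $\|\bar x\one_{\mathcal E^\circ}\|=\pi_C^{1/2}|\bar x|$.
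\end{proof}

Section 5 uses two published facts about complete randomization. First, under Assumption~\ref{as:size}, every polynomial $h$ of degree at most $\ell$ in $T$ satisfies
\begin{equation}\label{eq:hyper}
(\E[h^4])^{1/4}\le\Lambda_{\ell,p}\|h\|,
\end{equation}
where the constant depends only on $\ell$ and $p$. This is the hypercontractive inequality that follows from the logarithmic Sobolev inequality of \cite{LeeYau}; see \cite{FKMW}. Second, let $T^{ij}$ be $T$ with entries $i$ and $j$ exchanged. The spectral gap of the Bernoulli--Laplace model \cite{DiaconisShahshahani} gives, for every function $\Psi$,
\begin{equation}\label{eq:poincare}
\Var\Psi(T)\le\frac1{2n}\sum_{i<j}\E\big[(\Psi(T^{ij})-\Psi(T))^2\big].
\end{equation}

\subsection{Theorem \ref{thm:lower}}

\begin{proof}
Averaging over the auxiliary random numbers, we may assume that the statistic is nonrandomized. Let $D(T,M)$ be its value on the population $y^M$, where $M$ is an $\varepsilon$-mask. Then $D$ is observable, $\E[D\mid M]=\beta(y^M)$, and $\Var(D\mid M)\le v$. Lemma~\ref{lem:key} gives $\Phi(y,\varepsilon)\le v/p$.

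By Cauchy--Schwarz and \eqref{eq:parseval},
\[
\Big|\frac{d}{d\varepsilon}\E[\beta(y^M)]\Big|
=\frac{|\sum_c\beta_{\{c\}}|}{\sqrt{\varepsilon(1-\varepsilon)}}
\le\sqrt{\frac{2nv}{p\,\varepsilon(1-\varepsilon)}} .
\]
The mean $\E[\beta(y^M)]$ equals $\beta(y)$ at $\varepsilon=0$ and zero at $\varepsilon=1$. Integrating gives $|\beta(y)|\le\pi\sqrt{2nv/p}$.
\end{proof}

\subsection{Theorem \ref{thm:flat}}

\begin{proof}
Fix $\varepsilon$ and $y\in\Pn$. Let $f(\mu)=\E[\beta(y^M)]$ when $M$ has rates $\mu=(\mu_c)$. This function is affine in each coordinate, and $|f|\le\beta_n^*$. Take any $\mu$ with coordinates in $\{0,\varepsilon,1\}$. Put $J=\{c:\mu_c=\varepsilon\}$ and $g_c=\partial_cf(\mu)$ for $c\in J$. We first show that
\begin{equation}\label{eq:gradient}
n|g|_2^2\to0\quad\text{uniformly in $y$ and $\mu$.}
\end{equation}

For $W\subseteq J$, let $\mu^W$ be $\mu$ with its coordinates in $W$ set to one. Apply Lemma~\ref{lem:key}, with rates $\mu$, to $D=G(T,y^{M\cup W})-G(T,y^M)$. Since $y^M\in\Pn$, we have $n\Var(D\mid M)\le\omega_n(|W|/n)^2$. Keeping only the first-degree coefficients of $\E[D\mid M]$ gives
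\begin{equation}\label{eq:gradstable}
n\sum_{c\in J}\big(\one\{c\notin W\}\,\partial_cf(\mu^W)-g_c\big)^2\le\Lambda_0^2\,\omega_n(|W|/n)^2,
\qquad\Lambda_0^2=\frac1{p\,\varepsilon(1-\varepsilon)} .
\end{equation}

Fix $s>0$. Let $J^+=\{c\in J:g_c>0\}$ and $\Gamma=\sum_{c\in J^+}g_c-\sqrt2\,\Lambda_0\,\omega_n(s)$, and suppose that $\Gamma>0$. If $W\subseteq J^+$ and $|W|\le sn$, then \eqref{eq:gradstable} and Cauchy--Schwarz give
\[
\sum_{c\in J^+\setminus W}\partial_cf(\mu^W)\ge\Gamma .
\]
So some cell of $J^+\setminus W$ can be added to $W$ in such a way that $f(\mu^W)$ increases by at least $(1-\varepsilon)\Gamma/(2n)$. Starting from the empty set, do this $\lfloor sn\rfloor+1$ times. The total increase is at most $2\beta_n^*$, so $\Gamma\le4\beta_n^*/(s(1-\varepsilon))$. This bound is trivial if $\Gamma\le0$. The same argument applies to the negative coordinates, and hence
\[
|g|_1\le2\sqrt2\,\Lambda_0\,\omega_n(s)+\frac{8\beta_n^*}{s(1-\varepsilon)} .
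\]
Letting $n\to\infty$ and then $s\to0$ shows that $|g|_1\to0$ uniformly.

Now take $W=\{c\in J:|g_c|>1/n\}$, so that $|W|\le n|g|_1$. By \eqref{eq:gradstable}, $n\sum_{c\in W}g_c^2\le\Lambda_0^2\,\omega_n(|g|_1)^2$. This tends to zero uniformly by Assumption~\ref{as:stable}, because $\omega_n$ is nondecreasing. Also $n\sum_{c\in J\setminus W}g_c^2\le|g|_1$. This proves \eqref{eq:gradient}.

Finally, choose $\mu$ at random with independent coordinates. With probability $1/2$ set $\mu_c=\varepsilon$, and otherwise draw $\mu_c$ from the Bernoulli distribution with mean $\varepsilon$. The variables $x_c=(\mu_c-\varepsilon)/\sqrt{\varepsilon(1-\varepsilon)}$ have mean zero and variance $1/2$, and $f(\mu)=\sum_C\beta_C\prod_{c\in C}x_c$. Since $\partial_cf(\mu)$ does not depend on $\mu_c$,
\[
\varepsilon(1-\varepsilon)\,\E\big[|g|_2^2\big]=\sum_C|C|\,2^{-|C|}\beta_C^2 .
\]
By \eqref{eq:parseval} it follows that $\Phi\le2^k\E[|g|_2^2]+R_k$. Apply \eqref{eq:gradient} and Assumption~\ref{as:order}.
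\end{proof}

\subsection{Theorem \ref{thm:unbiased}}

\begin{proof}
Consider a subject $i$ whose cell revealed by $T'$ is not in $M'$. We claim that $T_i'=T_i$. This is clear if no key is redrawn. Otherwise at most $\min(L_A,L_B)$ keys are redrawn. Subject $i$ is not free, so it keeps its key, and its rank changes by at most $\min(L_A,L_B)$. It is also outside the buffer. If $T_i'=1$, its new rank is at most $n_A-L_A$, so its old rank is at most $n_A$. If $T_i'=0$, its new rank exceeds $n_A+L_B$, so its old rank exceeds $n_A$. This proves the claim. Every outcome used in $G(T',y^{M'})$ is therefore either zero or an observed $Y_i$.

Since $T$ is uniform, the keys $U$ are unconditionally independent and uniform. The set of redrawn keys is chosen independently of $U$. So $U'$ also consists of independent uniform keys, and it is independent of $(M,L)$. In particular, $T'$ is a complete randomization.

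Given $T'$, the part of the buffer in each arm is a uniformly random subset of binomial size. The buffer thus contains each subject independently with probability $\gamma$. It follows that each cell revealed by $T'$ lies in $M'$ independently with probability $1-(1-\gamma)^2=\varepsilon$. Hence, for every observable $D$ and every $u$,
\begin{equation}\label{eq:law}
D(T',M')\text{ has the same law as }D(T,M_\varepsilon),\text{ where $M_\varepsilon$ is an $\varepsilon$-mask.}
\end{equation}
All replicates therefore have the same mean. Since $\sum_jw_j=1$, each summand over $l$ in \eqref{eq:def} has mean zero.
\end{proof}

\subsection{Theorem \ref{thm:bound}}

\begin{proof}
Throughout, $o(1)$ denotes a sequence that tends to zero and depends only on $p$, $\varepsilon$ and $k$. For an observable $D$, let $F_u[D]=\E[D(T',M')\mid T]$ for a replicate at level $u$. The map $F_u$ is linear and preserves constants. By \eqref{eq:law}, $\|F_u[D]\|\le\|D\|$, where the second norm is taken under an $\varepsilon$-mask.

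\medskip\noindent\emph{Step 1: reduction to degree $k$.}
Write
\[
G(T,y^{M_\varepsilon})=\beta_\emptyset+D+D^>,\qquad D^>=\sum_{|C|>k}G_C\chi_C .
\]
Both $D$ and $D^>$ are observable and have mean zero. We have $\|D^>\|^2=R_k$, and Lemma~\ref{lem:key} gives $\|D\|^2\le V/p$. At level zero $T'=T$, so $\E[G_0^*\mid T]=\bar G_\varepsilon$. Thus
\[
\E[\bias\mid T]=G-\bar G_\varepsilon+\beta_\emptyset+\sum_jw_jF_{u_j}[D]+\sum_jw_jF_{u_j}[D^>].
\]
By \eqref{eq:law} and Lemma~\ref{lem:key}, each replicate has variance at most $V/p$. The replicates are independent given $T$, so
\begin{equation}\label{eq:step1}
\sd(\bias)\le\sd(G-\bar G_\varepsilon)+\Big\|\sum_jw_jF_{u_j}[D]\Big\|+|w|_1\sqrt{R_k}+\sqrt{\frac{(1+|w|_2^2)V}{pN}} .
\end{equation}
It remains to bound the second term.

\medskip\noindent\emph{Step 2: passing to independent keys.}
From now on $M$ is the $\gamma$-mask of the replicate, and $\chi_C$ is the basis for rate $\gamma$. Put
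\[
H(U,M,L)=D\big(T(U),\,M\cup\mathcal B(U,L)\big),
\]
so that $D(T',M')=H(U',M,L)$ and $\|H\|=\|D\|$. Let $U''$ be the keys obtained when the redraws are made regardless of the number of free subjects. Define $\tilde F_u=\E[H(U'',M,L)\mid U]$. This variable is used only in the analysis. The triple $(U'',M,L)$ has the same law as $(U,M,L)$.

The keys $U'$ and $U''$ agree unless the number of free subjects exceeds $\min(L_A,L_B)$. That number is binomial with mean $\gamma^2n$, while $L_A$ and $L_B$ have means at least $\gamma pn\ge2\gamma^2n$. The exceptional event therefore has probability $o(1)$, and it is independent of $U$. The conditional Cauchy--Schwarz inequality gives $\|\E[H(U',M,L)\mid U]-\tilde F_u\|\le o(1)\|D\|$. Since $T$ is a function of $U$,
\begin{equation}\label{eq:step2}
\Big\|\sum_jw_jF_{u_j}[D]\Big\|\le\Big\|\sum_jw_j\tilde F_{u_j}\Big\|+o(1)\,|w|_1\|D\| .
\end{equation}

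\medskip\noindent\emph{Step 3: an exact formula.}
For fixed $(U,L)$, the function $H$ has degree at most $k$ in $M$. It depends only on the revealed cells outside the buffer. Hence
\[
H=\sum_{|C|\le k}H_C(U,L)\,\chi_C(M),\qquad\sum_C\|H_C\|^2=\|D\|^2,
\]
where each $C$ has at most one cell per subject. Each $H_C$ depends only on the four groups and vanishes outside $\mathcal E_C$.

Let $\E[H_C\mid U]=\sum_SH_{C,S}$ be the Hoeffding decomposition over sets $S$ of subjects. Let $\Delta_i$ subtract from a function of the keys its average over $U_i$. Then $\Delta_iH_{C,S}=\one\{i\in S\}H_{C,S}$, and components with different $S$ are orthogonal.

Let $\rho_i$ indicate that key $i$ is redrawn in $U''$. Averaging over the fresh keys applies the operator $\prod_i(1-\rho_i\Delta_i)$. The mask indicators and redraw indicators of different subjects are independent, and they are independent of $(U,L)$. We have $\E[\rho_i]=u$. If $c$ is a cell of subject $i$, then $\rho_i=1$ forces $c\in M$. So $\E[\rho_i\chi_{\{c\}}]=u\kappa$, where $\kappa=\sqrt{(1-\gamma)/\gamma}$. It follows that
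\[
\E\Big[\chi_C\prod_i(1-\rho_i\Delta_i)\Big]=\prod_{i\in I(C)}(-u\kappa\Delta_i)\prod_{i\notin I(C)}(1-u\Delta_i),
\]
and therefore
\begin{equation}\label{eq:formula}
\tilde F_u=\sum_{|C|\le k}\ \sum_{S\supseteq I(C)}(-u\kappa)^{|C|}(1-u)^{|S|-|C|}H_{C,S}.
\end{equation}
Write $\sum_jw_j\tilde F_{u_j}=X_1+X_2$, where $X_1$ collects the terms with $S\ne I(C)$ and $X_2$ collects those with $S=I(C)$.

\medskip\noindent\emph{Step 4: the weights control $X_1$.}
Fix $r\le k$ and a set $S$ of size $d+r$, with $d\ge1$. There are $2^r\binom{d+r}{r}$ sets $C$ with $|C|=r$ and $I(C)\subseteq S$. By \eqref{eq:weights} and Cauchy--Schwarz, their joint contribution to $X_1$ has squared norm at most
\[
\theta^2(8\kappa^2)^r\binom{d+r}{r}(1-\sigma)^{2d}\sum_{|C|=r}\|H_{C,S}\|^2 .
\]
A binomial probability is at most one, so $\binom{d+r}{r}(1-\sigma)^d\le\sigma^{-r}$. Also $\kappa^2/\sigma\le(m+1)/\gamma^3$. Sum over $S$ by orthogonality, and then over $r$ by the triangle and Cauchy--Schwarz inequalities. This gives
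\begin{equation}\label{eq:step4}
\|X_1\|\le\delta_m\|D\|,\qquad\delta_m=\theta\sqrt{k+1}\,\Big(\frac{8(m+1)}{\gamma^3}\Big)^{k/2}.
\end{equation}
By Appendix \ref{sec:constants}, $\delta_m\to0$ as $m\to\infty$.

\medskip\noindent\emph{Step 5: the roughness controls $X_2$.}
The term with $C=S=\emptyset$ is $\E[H]=0$. Put $H^\circ(U,M)=\sum_{C\ne\emptyset}H_{C,I(C)}\chi_C$. Formula \eqref{eq:formula}, applied to $H^\circ$, shows that $X_2$ is the combination with weights $w_j$ of the variables $\E[H^\circ(U'',M)\mid U]$ at the levels $u_j$. Hence $\|X_2\|\le|w|_1\|H^\circ\|$. Since $\|H_{C,I(C)}\|\le\|\E[H_C\mid U_{I(C)}]\|$, Lemma~\ref{lem:own} gives
\[
\|H^\circ\|\le(2/p)^{k/2}\Big\{\Big(\sum_{C\ne\emptyset}(\E[H_C])^2\Big)^{1/2}+2\alpha_n\|D\|\Big\}.
\]

The sum on the right equals $\Var(\E[H\mid M])$. Given $T(U)$, the buffer acts on the revealed cells as an independent $\gamma$-mask $M^\dagger$. So $\E[H\mid M]=\E[D(T,M\cup M^\dagger)\mid M]$. The union $M\cup M^\dagger$ is an $\varepsilon$-mask, and $T$ is independent of both masks. Jensen's inequality and \eqref{eq:parseval} give
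\[
\Var\big(\E[H\mid M]\big)\le\Var\big(\E[D(T,M_\varepsilon)\mid M_\varepsilon]\big)=\sum_{1\le|C|\le k}\beta_C^2\le\Phi .
\]
Therefore
\begin{equation}\label{eq:step5}
\|X_2\|\le|w|_1\big((2/p)^{k/2}\sqrt\Phi+o(1)\|D\|\big).
\end{equation}

\medskip
Combine \eqref{eq:step1}, \eqref{eq:step2}, \eqref{eq:step4} and \eqref{eq:step5}, and put $\Lambda=|w|_1(2/p)^{k/2}$. We obtain the claimed inequality with
\[
p^{-1/2}\Big(\delta_m+\sqrt{(1+|w|_2^2)/N}+o(1)\,|w|_1\Big)
\]
in place of $\delta$. Choose $m$, then $N$, and then $n_0$ to make this at most $\delta$.
\end{proof}

\subsection{Theorem \ref{thm:main}}

\begin{proof}
Statement (iii) implies (ii) by Theorem~\ref{thm:unbiased}, and (ii) implies (i) by Theorem~\ref{thm:lower}.

Assume (i). For an $\varepsilon$-mask $M$, Minkowski's inequality and Lemma~\ref{lem:bounded} give, for large $n$ and all $y\in\Pn$,
\[
\sqrt n\,\sd(G-\bar G_\varepsilon)\le\omega_n(3\varepsilon)+\Omega\,\Pb(|M|>3\varepsilon n).
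\]
The probability tends to zero, because $|M|$ is binomial with mean $2\varepsilon n$.

For each integer $t\ge1$, choose $\varepsilon\le p/2$ with $\limsup_n\omega_n(3\varepsilon)\le1/t$. Take $k$ from Assumption~\ref{as:order}, and take $m$ and $N$ from Theorem~\ref{thm:bound} with $\delta=1/t$. Theorem~\ref{thm:flat} and Assumption~\ref{as:order} show that $n\Phi$ and $nR_k$ tend to zero uniformly. Lemma~\ref{lem:bounded} gives $nV\le\Omega^2$. Hence there is an $n_t$ such that, with these parameters,
\[
\sup_{y\in\Pn}\sqrt n\,\sd(\bias)\le\frac{2+\Omega}{t}\qquad\text{for all }n\ge n_t .
\]
Use the parameters with index $t(n)$, where $t(n)\to\infty$ slowly enough that $n\ge n_{t(n)}$ for all large $n$. This proves (iii). Any slower divergent sequence also works, which proves the last claim.
\end{proof}

\subsection{Theorem \ref{thm:examples}}

\begin{proof}
(i) Since $y^M_c=y_c(1-\one\{c\in M\})$, a polynomial of degree $k$ in $y$ has $R_k=0$. If $G$ is linear and $|M|\le sn$, then Cauchy--Schwarz gives
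\[
n\Var\big(G(T,y)-G(T,y^M)\big)\le\frac\Lambda n\sum_{c\in M}y_c^2\le\Lambda\sqrt{\Lambda s}.
\]

(ii) The claim about Assumption~\ref{as:stable} follows from the triangle inequality. For Assumption~\ref{as:order}, let $\Pi$ be the orthogonal projection onto polynomials in $T$ of degree at most $\ell$. Apply \eqref{eq:expansion} to each $y^M$ and average over an $\varepsilon$-mask. This gives $\sum_C\|G_C-\Pi G_C\|^2=o(n^{-1})$ uniformly.

At least half of the cells of $C$ belong to one arm, so $T$ reveals all of $C$ with probability at most $(1-p)^{|C|/2}$. The coefficient $G_C$ vanishes outside this event. H\"older's inequality and \eqref{eq:hyper} give
\[
\|\Pi G_C\|^2=\E[G_C\,\Pi G_C]\le(1-p)^{|C|/8}\Lambda_{\ell,p}\,\|G_C\|\,\|\Pi G_C\| .
\]
Choose $k$ with $(1-p)^{k/8}\Lambda_{\ell,p}\le1/2$. For $|C|>k$ we then have $\|G_C\|^2\le\frac43\|G_C-\Pi G_C\|^2$. By \eqref{eq:parseval}, $R_k=o(n^{-1})$ uniformly.
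\end{proof}

\subsection{Corollary \ref{cor:logit}}

\begin{proof}
We treat the contribution of arm $A$; arm $B$ is handled in the same way. The symbol $\lesssim$ hides constants that depend only on $p$ and $\lambda$. Put $\xi_i=nT_i/n_A-1$ and $W_i=a_i(1+\xi_i)$. The contribution of arm $A$ to $G$ is
\[
-\frac1n\xi'f(W)=-\frac1n\xi'f(a)-\frac1n\Psi,\qquad\Psi=\xi'g,\qquad g=f(W)-f(a).
\]
Because of the intercept, $f(0)$ is a constant vector. Since $\sum_i\xi_i=0$, Assumption~\ref{as:mask} holds.

Strong convexity gives
\begin{equation}\label{eq:lip}
|\eta(W^{(1)})-\eta(W^{(2)})|_2\le|P(W^{(1)}-W^{(2)})|_2/\lambda .
\end{equation}
The vector $\xi$ has mean zero, entries bounded by $1/p$, and covariance matrix at most $(2/p)I$. Hence $\E[|P\Sigma\xi|_2^2]\lesssim K$ for every fixed diagonal matrix $\Sigma$ with entries in $[0,1]$.

Let $\Sigma(W)$ be diagonal with entries $f_i(W)(1-f_i(W))$. Let $J$ be the Moore--Penrose inverse of $P(\Sigma(W)+\lambda I)P$, and put $v=J\Sigma(W)\xi$. Then
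\[
|v|_2\lesssim|P\Sigma(a)\xi|_2+|\eta(W)-\eta(a)|_2 .
\]
Together with \eqref{eq:lip}, this gives $\E[|g|_2^2]+\E[|v|_2^2]\lesssim K$. In particular $\E[|\Psi|]/n\lesssim\sqrt{K/n}$. Since $h_{\max}\ge K/n$, the hypothesis implies $K=o(n)$. Thus $\beta_n^*\to0$.

Now exchange $T_i$ and $T_j$, and let $\Delta$ denote the resulting changes. The vectors $\Delta\xi$ and $\Delta W$ are bounded and supported on $\{i,j\}$. By \eqref{eq:lip}, $|\Delta\eta|_2^2\lesssim P_{ii}+P_{jj}$. Taylor's theorem gives $\Delta f=\Sigma(W)\Delta\eta+e$, with $|e|_1\le|\Delta\eta|_2^2$. The first-order condition $P(f-W+\lambda\eta)=0$ holds before and after the exchange, so $\Delta\eta=J(\Delta W-e)$. Therefore
\[
\Delta\Psi=v'\Delta W+(\xi-v)'e+(\Delta\xi)'(g+\Delta f).
\]
Since $v=Pv$, we have $|v|_\infty^2\le h_{\max}|v|_2^2$. It follows that
\[
(\Delta\Psi)^2\lesssim\sum_{l\in\{i,j\}}\Big(v_l^2+g_l^2+P_{ll}+h_{\max}|v|_2^2P_{ll}^2\Big).
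\]
Use \eqref{eq:poincare} together with $\sum_lP_{ll}=K$ and $\sum_lP_{ll}^2\le Kh_{\max}$. This gives
\[
\Var\Psi\lesssim K+K^2h_{\max}^2=o(n).
\]

So \eqref{eq:expansion} holds with $\ell=1$, and arm $A$ contributes $-n^{-1/2}\xi'f(a)$ to $h_y$. By \eqref{eq:lip}, masking at most $sn$ cells changes this term by a variable with variance $\lesssim s$. Thus \eqref{eq:equi} holds, and Theorem~\ref{thm:examples} completes the proof.
\end{proof}

\begin{thebibliography}{WGB18}

\bibitem[AGJJ25]{Abadie} A. Abadie, M. Ghadiri, A. Jadbabaie and M. JafariNodeh. Unbiased regression-adjusted estimation of average treatment effects in randomized controlled trials. arXiv:2511.03236, 2025.

\bibitem[AM13]{AronowMiddleton} P. M. Aronow and J. A. Middleton. A class of unbiased estimators of the average treatment effect in randomized experiments. \emph{Journal of Causal Inference}, 1, 2013.

\bibitem[CF24]{CohenFogarty} P. L. Cohen and C. B. Fogarty. No-harm calibration for generalized Oaxaca--Blinder estimators. \emph{Biometrika}, 111, 2024.

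\bibitem[CMA24]{CMA} H. Chang, J. A. Middleton and P. M. Aronow. Exact bias correction for linear adjustment of randomized controlled trials. \emph{Econometrica}, 92, 2024. arXiv:2110.08425.

\bibitem[CS94]{CookStefanski} J. R. Cook and L. A. Stefanski. Simulation-extrapolation estimation in parametric measurement error models. \emph{Journal of the American Statistical Association}, 89, 1994.

\bibitem[DS87]{DiaconisShahshahani} P. Diaconis and M. Shahshahani. Time to reach stationarity in the Bernoulli--Laplace diffusion model. \emph{SIAM Journal on Mathematical Analysis}, 18, 1987.

\bibitem[DS89]{DossSethuraman} H. Doss and J. Sethuraman. The price of bias reduction when there is no unbiased estimate. \emph{Annals of Statistics}, 17, 1989.

\bibitem[ES81]{EfronStein} B. Efron and C. Stein. The jackknife estimate of variance. \emph{Annals of Statistics}, 9, 1981.

\bibitem[FKMW18]{FKMW} Y. Filmus, G. Kindler, E. Mossel and K. Wimmer. Invariance principle on the slice. \emph{ACM Transactions on Computation Theory}, 10, 2018.

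\bibitem[Fre08]{Freedman} D. A. Freedman. On regression adjustments to experimental data. \emph{Advances in Applied Mathematics}, 40, 2008.

\bibitem[GB23]{GuoBasse} K. Guo and G. Basse. The generalized Oaxaca--Blinder estimator. \emph{Journal of the American Statistical Association}, 118, 2023.

\bibitem[Kla87]{Klaassen} C. A. J. Klaassen. Consistent estimation of the influence function of locally asymptotically linear estimators. \emph{Annals of Statistics}, 15, 1987.

\bibitem[LD21]{LeiDing} L. Lei and P. Ding. Regression adjustment in completely randomized experiments with a diverging number of covariates. \emph{Biometrika}, 108, 2021.

\bibitem[Lin13]{Lin} W. Lin. Agnostic notes on regression adjustments to experimental data: Reexamining Freedman's critique. \emph{Annals of Applied Statistics}, 7, 2013.

\bibitem[LSLD25]{LSLD} X. Lu, L. Shi, H. Liu and P. Ding. Conditional cross-fitting for unbiased machine-learning-assisted covariate adjustment in randomized experiments. arXiv:2508.15664, 2025.

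\bibitem[LY98]{LeeYau} T.-Y. Lee and H.-T. Yau. Logarithmic Sobolev inequality for some models of random walks. \emph{Annals of Probability}, 26, 1998.

\bibitem[LYW23]{LuYangWang} X. Lu, F. Yang and Y. Wang. Debiased regression adjustment in completely randomized experiments with moderately high-dimensional covariates. arXiv:2309.02073, 2023.

\bibitem[Mic59]{Mickey} M. R. Mickey. Some finite population unbiased ratio and regression estimators. \emph{Journal of the American Statistical Association}, 54, 1959.

\bibitem[PW26]{ParkWager} B. Park and S. Wager. Neyman jackknife. Preprint, 2026.

\bibitem[SGO71]{SGO} W. R. Schucany, H. L. Gray and D. B. Owen. On bias reduction in estimation. \emph{Journal of the American Statistical Association}, 66, 1971.

\bibitem[Son25]{Song} D. Song. Neumann-series corrections for regression adjustment in randomized experiments. arXiv:2511.08539, 2025.

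\bibitem[Spi25]{Spiess} J. Spiess. Optimal estimation when researcher and social preferences are misaligned. \emph{Econometrica}, 93, 2025.

\bibitem[WGB18]{WuGagnon} E. Wu and J. A. Gagnon-Bartsch. The LOOP estimator: Adjusting for covariates in randomized experiments. \emph{Evaluation Review}, 42, 2018.

\bibitem[ZWLZ24]{ZhaoHOIF} S. Zhao, X. Wang, L. Liu and X. Zhang. Covariate adjustment in randomized experiments motivated by higher-order influence functions. arXiv:2411.08491, 2024.

\bibitem[ZWR+26]{ZhaoJASA} S. Zhao, X. Wang, Y. Ren, H. Zhao, H. Lu and L. Liu. Adjusting for many covariates in randomized clinical trials with GLMs: Bias reduction by jackknife and practical guidance. arXiv:2609.13736, 2026.

\end{thebibliography}

\end{document}
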